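\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\app}{\mathbin{@}}

\title{Resource Terms as Strategies, by Following Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondeau-Patissier, Clairambault and Vaux Auclair interpret the simply typed,
$\eta$-long resource calculus in a game model, and show that the strategy of a
term is its normal form, coefficients included. Their proof axiomatizes the
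models of the calculus as \emph{resource categories}, then verifies the axioms
for strategies.

We give a direct and self-contained proof of the same theorem. The causal order
of an augmentation is determined by a bijection from its negative to its
positive events, and these bijections compose by following paths. The strategy
of a term can therefore be read off its syntax, as a sum over isomorphisms of
forests. Invariance under reduction then comes from the fact that such an
isomorphism is a bijection between roots, together with isomorphisms between
what lies under them.
\end{abstract}

\section{Introduction}

The \emph{resource calculus}~\cite{ER08} is the target of the Taylor expansion
of $\lambda$-terms. Its functions take finite bags of arguments and use each
argument once, so a redex reduces to a sum, with one summand for each way of
distributing the bag. \emph{Game semantics}~\cite{HO00} describes a program by
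another kind of finite object, its plays. Tsukada and Ong~\cite{TO16} found
that normal $\eta$-long resource terms are exactly plays, once the order of
Opponent's explorations is forgotten.

Blondeau-Patissier, Clairambault and Vaux Auclair~\cite{BCVA25} extended this
correspondence to reduction. They represent a normal term $s$ by an
\emph{isogmentation} $\|s\|$, an isomorphism class of finite causal structures.
They also interpret every term $s$, compositionally, as a \emph{strategy}
$\intr{s}$, a weighted sum of isogmentations. Their main result
\cite[Corollary~7.4]{BCVA25} is that
\[
  \intr{s}=\sum_{i}\|s_i\|
  \qquad\text{whenever $s$ has normal form $\sum_{i}s_i$.}
\]
Their proof introduces closed resource categories, establishes a substitution
lemma and soundness in any such category, and shows that strategies form one.
The last step needs a monoidal closed structure and a bialgebra law, whose
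coefficients are the subject of an appendix. A second appendix, of five lemmas,
shows that interactions do not deadlock.

We prove the same equation, for the same interpretation
(Corollary~\ref{cor:main}), without these ingredients. The causal structures
are determined by their \emph{links}, which pair each Opponent event with
Player's answer, and composition follows links through the hidden events. It
follows that $\intr{s}$ is computed from a single \emph{net}, read off the
syntax of $s$, in which each application leaves two forests to be matched by an
isomorphism. At a redex $(\lambda x.s)\,\bar t$, the roots of these forests are
the occurrences of $x$ and the elements of $\bar t$. Matching the roots first
\emph{is} the reduction step, so the two sides are the same sum, term by term.
The only coefficient we ever cancel is the one in the definition of copycat,
and the absence of deadlocks takes two paragraphs.

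\paragraph{Related work.}
The calculus, the model and the theorem are those of~\cite{BCVA25}, and
augmentations come from~\cite{BC21}. We use the definitions of these papers and
none of their results. Our proof of the static bijection
(Theorem~\ref{thm:bij}) is the induction of~\cite{BCVA25}, included for
completeness. We know of no other proof of the dynamic result; the
sequel~\cite{BCVA26} extends the static bijection to an untyped calculus.
Deadlock-freeness is a known property of innocent strategies, and its proof
in~\cite{BCVA25} adapts one of Castellan and Clairambault~\cite{CC24}.

Our tools are classical in linear logic. Composition by following paths goes
back to Kelly--Mac~Lane graphs~\cite{KM71} and to the geometry of
interaction~\cite{Gir89}. Abramsky and Jagadeesan~\cite{AJ94} read strategies
as axiom links, and our nets resemble Lamarche's essential nets~\cite{Lam08}.
Sums over permutations at cuts occur in differential interaction
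nets~\cite{ER06} and in their geometry of interaction~\cite{dF08}. Closest to
Section~\ref{sec:nets} is Solieri's path semantics for a typed resource
calculus~\cite{Sol15}, which is invariant under reduction and counts the
summands of normal forms. What we add is that the game interpretation
of~\cite{BCVA25} is a computation of this kind, with the right coefficients.

\paragraph{Outline of the paper.}
Section~\ref{sec:syntax} fixes the calculus. Section~\ref{sec:aug} describes
augmentations by their links and relates them to normal terms.
Section~\ref{sec:strat} computes composition, and Section~\ref{sec:interp} the
clauses of the interpretation. Section~\ref{sec:nets} proves the theorem.

\section{The Typed Resource Calculus}\label{sec:syntax}

\paragraph{Terms.}
Types are given by $A,B::=o\mid A\to B$. A \textbf{bag}
$\bar t=[t_1,\dots,t_l]$ of type $A$ is a finite multiset of terms of type $A$.
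The \textbf{terms} in a context $\Gamma$ are formed by three rules:
\begin{itemize}
\item[(var)] $x\,\bar t_1\cdots\bar t_n:o$, for $x:A_1\to\dots\to A_n\to o$ in
  $\Gamma$ and bags $\bar t_i:A_i$;
\item[(abs)] $\lambda x.s:A\to B$, for $s:B$ in context $\Gamma,x:A$;
\item[(app)] $s\,\bar t:B$, for $s:A\to B$ and a bag $\bar t:A$.
\end{itemize}
Variables are always fully applied, so each term is formed in only one way.
A term is \textbf{normal} if it has no redex $(\lambda x.s)\,\bar t$. This
means that it is formed without (app), because the function in an innermost
use of (app) can only be an abstraction.

\paragraph{Reduction.}
Write $s\{t/a\}$ for $s$ with the single free variable occurrence $a$ replaced,
without capture, by a term $t$ of the same type as that variable. This is again
a term: one use of (var) becomes $n$ uses of (app). Let $a_1,\dots,a_k$ be the
free occurrences of $x$ in $s$, with $x$ chosen not free in $t_1,\dots,t_l$.
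The reduction rule is
\begin{equation}\label{eq:beta}
  (\lambda x.s)\,[t_1,\dots,t_l]\ \leadsto\
  \sum_{\pi}s\{t_{\pi(1)}/a_1\}\cdots\{t_{\pi(k)}/a_k\}\,,
\end{equation}
where $\pi$ ranges over the bijections $\{1,\dots,k\}\to\{1,\dots,l\}$. (The
inductive definition of substitution in~\cite{BCVA25} enumerates these
bijections by successive partitions of the bag.) The rule applies to any
subterm of any summand of a finite formal sum, the constructors being extended
to sums multilinearly. Every term has a unique normal form~\cite{ER08}; we use
this fact only to speak of \emph{the} normal form.

\section{Normal Terms as Augmentations}\label{sec:aug}

\subsection{Arenas, Augmentations, Links}

\paragraph{Arenas and configurations.}
A \textbf{forest} is a poset in which the elements below any given one form a
finite chain. Its roots are its minimal elements, and we speak of parents,
children and trees as usual. An \textbf{arena} is a countable forest whose
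elements have a polarity, $-$ or $+$, opposite to that of their parent. It is
\textbf{negative} if its roots are. The letters $A,B,C,\Gamma$ stand for
negative arenas. We write $A^\perp$ for $A$ with polarities reversed, $\otimes$
for disjoint union, $I$ for the empty arena, and $A\vdash B$ for
$A^\perp\otimes B$. If $B$ has a single root, $A\Rightarrow B$ is $A\vdash B$
with that root made the parent of the roots of $A^\perp$. We identify types
with arenas, reading $o$ as one negative element and $\to$ as $\Rightarrow$.
A context is the tensor of its types. We also identify
$A_1\Rightarrow\dots\Rightarrow A_n\Rightarrow o$ with
$(A_1\otimes\dots\otimes A_n)\Rightarrow o$.

A \textbf{configuration} on an arena is a finite forest of \textbf{events},
with a \textbf{display map} to the arena that preserves roots and parents.
Events inherit polarities through this map. The parent $j(m)$ of an event $m$,
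if there is one, is its \textbf{justifier}. A configuration is \textbf{pointed}
if it has exactly one root. A \textbf{symmetry} $\varphi:y\cong z$ is an
isomorphism of forests that commutes with the display maps, and $\Sym(z)$ is
the group of symmetries $z\cong z$. We allow $y$ to be on $A$ and $z$ on
$A^\perp$, in which case $\varphi$ pairs events of opposite polarities.

A pointed configuration on $A\Rightarrow B$ has a unique decomposition
$y\multimap z$: here $y$ is on $A^\perp$, $z$ is pointed on $B$, and the root
of $z$ justifies the roots of $y$. A symmetry
$(y\multimap z)\cong(y'\multimap z')$ is a pair of symmetries $y\cong y'$ and
$z\cong z'$.

\begin{defi}
An \textbf{augmentation} is a configuration with a second forest order $\le$ on
its events, the \textbf{causal order}, which contains the order of the
configuration and satisfies:
\begin{itemize}
\item if $m$ is the causal parent of $n$, and $m$ is positive or $n$ is
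  negative, then $m=j(n)$;
\item a negative event has at most one positive causal child;
\item causally minimal events are negative, and causally maximal events are
  positive.
\end{itemize}
An \textbf{isogmentation} is an isomorphism class of augmentations.
\end{defi}

\paragraph{Links.}
A \textbf{link} on a finite set of events is a bijection $\ell$ from its
negative to its positive events. A \textbf{wiring} is a configuration with a
link.

\begin{lem}\label{lem:link}
A forest order containing the order of a configuration makes it an augmentation
iff there is a link $\ell$ such that
\begin{enumerate}
\item[(i)] the causal parent of a negative event is its justifier, one being
  defined iff the other is;
\item[(ii)] the causal parent of a positive event $m$ is $\ell^{-1}(m)$.
\end{enumerate}
\end{lem}
\begin{proof}
An event with a justifier has a causal parent, so the first axiom gives (i). It
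also forces a causal parent and its child to have opposite polarities. Given
this, the other two axioms say that each positive event has a negative parent
and that each negative event has exactly one child, which is (ii). Conversely,
(i) and (ii) imply the first axiom, hence alternation, hence the other two.
\end{proof}

The link thus determines the causal order. From now on, we regard augmentations
as particular wirings, whose isomorphisms are the symmetries that preserve
links.

\subsection{Pointed Isogmentations are Normal Terms}\label{sec:constr}

A wiring on $\Gamma\vdash A$ has an \textbf{input}, its part on $\Gamma^\perp$,
and an \textbf{output}, its part on $A$. It is \textbf{pointed} if its output
is. By Lemma~\ref{lem:link}, the causal roots of an augmentation are the roots
of its output. We need three constructions on wirings.
\begin{itemize}
\item \emph{Unions.} For $q$ on $\Gamma\vdash A$ and $p$ on $\Gamma'\vdash B$,
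  their disjoint union is $q\otimes p$, on
  $\Gamma\otimes\Gamma'\vdash A\otimes B$. If $\Gamma=\Gamma'$, we can display
  it on $\Gamma\vdash A\otimes B$, and then write $\tup{q,p}$. If moreover
  $A=B$, we can display it on $\Gamma\vdash A$, and then write $q*p$. The
  nullary versions are the empty wiring.
\item \emph{Currying.} Let $q$ be pointed on $\Gamma\otimes A\vdash B$, with
  input $y$ at $A$ and output $z$. Moving $y$ to the output, which becomes
  $y\multimap z$, gives $\Lambda q$ on $\Gamma\vdash A\Rightarrow B$. The link
  is unchanged.
\item \emph{Lifting.} Let $x:A\Rightarrow o$ be in $\Gamma$, and let $p$ on
  $\Gamma\vdash A$ have output $y$. Take a new negative event $a^-$ linked to a
  new positive event $a$. Add the tree $y\multimap a$ to the input at $x$, and
  take $a^-$ as the output. This gives $\square_xp$ on $\Gamma\vdash o$.
\end{itemize}
Normal terms and bags are translated, up to isomorphism, by
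\begin{equation}\label{eq:static}
\begin{gathered}
  \|x\,\bar t_1\cdots\bar t_n\|=\square_x\tup{\|\bar t_1\|,\dots,\|\bar t_n\|},
  \qquad
  \|\lambda x.s\|=\Lambda\|s\|,\\
  \|[t_1,\dots,t_l]\|=\|t_1\|*\dots*\|t_l\|.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:bij}
The map $\|-\|$ is a bijection from the normal terms of type $A$ in context
$\Gamma$ to the pointed isogmentations on $\Gamma\vdash A$.
\end{thm}
\begin{proof}
We make three observations, using Lemma~\ref{lem:link} each time.

(a) An event lies in the same causal tree as its justifier. So augmentations
are exactly the disjoint unions of pointed ones, namely their causal trees.
Hence the unions identify isogmentations on
$\Gamma\vdash A_1\otimes\dots\otimes A_n$ with tuples whose $i$th component is
a bag of pointed isogmentations on $\Gamma\vdash A_i$.

(b) Currying is a bijection on pointed wirings, and only makes the root of the
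output the justifier of some positive events. In a pointed augmentation that
root is causally least. So $q$ is an augmentation iff $\Lambda q$ is, with the
same causal order.

(c) If $p$ is an augmentation, so is $\square_xp$: put $a^-<a$ below all of
$p$. Conversely, a pointed augmentation $q$ on $\Gamma\vdash o$ has a single
output event $a^-$, and all other events lie above $a=\ell(a^-)$. No input
event lies strictly below $a$, so $a$ is the root of a tree $y\multimap a$ of
the input, at some variable $x$. The causal children of $a$ are the roots of
$y$. Deleting $a^-$ and $a$, and taking $y$ as the output, thus leaves an
augmentation $p$. This is the only way to write $q=\square_xp$.

By these observations, $\|s\|$ is a pointed isogmentation. Each pointed
isogmentation has exactly one preimage, by induction on the number of events
and then on the type: apply (b) at arrow types, and (c) followed by (a) at type
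$o$.
\end{proof}

\section{Strategies and Their Composition}\label{sec:strat}

\subsection{Composition Follows Links}

\paragraph{Splicing.}
Let $\ell$ be a link, and $M$ a set of disjoint pairs, each made of a positive
and a negative event. Draw an edge from each negative event $m$ to $\ell(m)$,
and from the positive to the negative member of each pair. In-degrees and
out-degrees are at most one, so the graph is a disjoint union of paths and
cycles. The paths lead from the unpaired negative events to the unpaired
positive events. They define a link $\ell/M$ on the unpaired events, obtained
by \textbf{splicing} along $M$; cycles are ignored. A path can be shortened in
stages, so if $M$ and $M'$ involve disjoint sets of events, then
\begin{equation}\label{eq:stage}
  \ell/(M\cup M')=(\ell/M)/M'.
\end{equation}

\paragraph{Interaction.}
Let $q$ and $p$ be disjoint augmentations on $A\vdash B$ and $B\vdash C$, and
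let $\varphi$ be a symmetry from the output of $q$ to the input of $p$. The
events paired by $\varphi$ are \textbf{hidden}, the others \textbf{visible}.
Write $\hat m$ for the event paired with a hidden event $m$, and $\le$ for the
union of the two causal orders. Set
\[
  m\rhd n\quad\text{iff}\quad
  m<n,\ \text{or $m$ is hidden and positive and $n=\hat m$.}
\]
The \textbf{interaction} is the reflexive and transitive closure of $\rhd$.
The \textbf{composite} $p\odot_\varphi q$ has the input of $q$ and the output
of $p$, and its causal order is the interaction restricted to visible events.

\begin{lem}\label{lem:deadlock}
The relation $\rhd$ is acyclic.
\end{lem}
\begin{proof}
List events one at a time, each after all its $\rhd$-predecessors, for as long
as possible. It suffices to show that every event gets listed. Suppose not, and
call \emph{waiting} the $\le$-minimal unlisted events. A waiting event $m$ has
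an unlisted $\rhd$-predecessor, so $m$ is hidden and negative, and $\hat m$ is
unlisted. Let $m'$ be the waiting event with $m'\le\hat m$. One of $m$ and $m'$
lies in the input of $p$, whose roots are positive. So some waiting event has a
justifier.

Among the waiting events with a justifier, choose $m$ whose justifier $a$ was
listed last. The negative event $\hat a$ is listed too. Indeed, its
$\rhd$-predecessors are $a$ and, if $b=j(a)$ exists, the events $\le\hat b$;
and $\hat b\rhd b\rhd a$. Now $\hat a=j(\hat m)$ and $m'$ both lie below
$\hat m$, so they are comparable, and $\hat a<m'$ since $m'$ is unlisted. The
negative event $m'$ thus has a causal parent, which is $j(m')$, and
$a\rhd\hat a\le j(m')$. So $j(m')$ was listed after $a$, a contradiction.
\end{proof}

\begin{prop}\label{prop:comp}
The composite $p\odot_\varphi q$ is an augmentation, with link
$(\ell_q\cup\ell_p)/\varphi$.
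\end{prop}
\begin{proof}
The interaction is a finite partial order, by Lemma~\ref{lem:deadlock}. An
immediate predecessor of $n$ in it is either the $\le$-parent of $n$ or, for
$n$ hidden and negative, $\hat n$. In the latter case the $\le$-parent $a=j(n)$
is not an immediate predecessor, since $a\rhd\hat a\rhd\hat n\rhd n$. So the
interaction is a forest. In this forest, the parent of a hidden negative event
$n$ is $\hat n$, and all other events keep their $\le$-parents.

Its restriction to visible events is thus a forest, containing the order of the
configuration. Justifiers of visible events are visible, so
Lemma~\ref{lem:link}(i) holds. From a visible positive event, taking successive
parents retraces a path of the splicing graph, and the first visible event met
is the start of that path. This is Lemma~\ref{lem:link}(ii) for the announced
link.
\end{proof}

\subsection{Strategies and Copycat}

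A \textbf{strategy} is a formal sum of isogmentations on an arena, with weights
in $[0,\infty]$. In sums, we let a wiring stand for its isomorphism class, and
we extend all constructions multilinearly. Composition of strategies is the
bilinear extension of
\[
  p\odot q=\sum_\varphi p\odot_\varphi q,
\]
where $\varphi$ ranges over all symmetries from the output of $q$ to the input
of $p$. Isomorphisms transport symmetries and paths, so this sum does not
depend on the representatives. Composition is associative by
Proposition~\ref{prop:comp} and~\eqref{eq:stage}.

For a configuration $z$ on $A$, the \textbf{copycat} $\cc_z$ on $A\vdash A$ has
one copy of $z$ as input and another as output, and links the two copies of
each event. It is an augmentation: its causal order is obtained from $z$ by
replacing each event with its negative copy followed by its positive copy. Set
\[
  \id_A=\sum_z\frac{\cc_z}{\#\Sym(z)}\,,\qquad
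  \id^\bullet_A=\sum_{z\text{ pointed}}\frac{\cc_z}{\#\Sym(z)}\,,
\]
with one $z$ taken in each symmetry class.

\begin{lem}\label{lem:cc}
Let $\ell$ be a link on a set of events that includes a configuration $y$. Let
$\theta$ be a symmetry from $y$ to the copy of $z$ in $\cc_z$ with opposite
polarities. Then $(\ell\cup\ell_{\cc_z})/\theta$ is $\ell$, with each event $m$
of $y$ renamed to the other copy of $\theta(m)$.
\end{lem}
\begin{proof}
An edge of $\ell$ that ends at $m$ is prolonged by two edges, through
$\theta(m)$, to that other copy. The same holds backwards for an edge that
starts at $m$.
\end{proof}

In particular, if $q$ has output $z$, then $\cc_z\odot q=\#\Sym(z)\cdot q$, and
the copycats of other symmetry classes give $0$. The same holds on the input
side. So $\id$ is neutral for composition, and $\id^\bullet\odot\sigma$ is the
pointed part of $\sigma$.

\section{The Game Interpretation}\label{sec:interp}

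\paragraph{Structural strategies.}
Let $f:A\to B$ map each tree of $A$ isomorphically onto a tree of $B$.
Redisplaying the input of $\id_A$ along $f$ gives a strategy $f^*$ on
$B\vdash A$. Redisplaying its output gives $f_*$ on $A\vdash B$. Splicing
ignores how visible events are displayed, and $\id$ is neutral. Therefore
\emph{$\sigma\odot f^*$ is $\sigma$ with its input redisplayed along $f$, and
$f_*\odot\sigma$ is $\sigma$ with its output redisplayed along $f$.}

The structural strategies of~\cite[Section~7]{BCVA25} are of this form. For the
codiagonal $\nabla:A\otimes A\to A$ and the empty map $e:I\to A$, they are
\[
  \delta=\nabla^*,\qquad \mu=\nabla_*,\qquad \epsilon=e^*,\qquad \eta=e_*.
\]
The projection of $\Gamma$ on a variable $x$, a tensor of $\id$ with copies of
$\epsilon$, is $\iota_x^*$ for the inclusion $\iota_x$ of that component. The
structural isomorphisms, which rearrange tensors or regroup the arguments of a
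type, are copycats along the corresponding isomorphisms of arenas. Composing
with them only redisplays events, so we leave them implicit. The pairing,
product and empty product of~\cite{BCVA25} are then our unions:
\[
  (\sigma\otimes\tau)\odot\delta=\tup{\sigma,\tau},\qquad
  \mu\odot(\sigma\otimes\tau)\odot\delta=\sigma*\tau,\qquad
  \eta\odot\epsilon=\text{the empty wiring}.
\]

\paragraph{Interpretation.}
Extend $\Lambda$ to all augmentations by applying it to each causal tree, and
let $\ev=\Lambda^{-1}(\id_{A\Rightarrow B})$, a strategy on
$(A\Rightarrow B)\otimes A\vdash B$. The interpretation of~\cite{BCVA25}, with
each bag flattened into its product, is
\begin{align*}
  \intr{x\,\bar t_1\cdots\bar t_n}
    &=\ev\odot\tup{\id^\bullet\odot\iota_x^*,
       \tup{\intr{\bar t_1},\dots,\intr{\bar t_n}}},
  &\intr{\lambda x.s}&=\Lambda\intr{s},\\
  \intr{s\,\bar t}&=\ev\odot\tup{\intr{s},\intr{\bar t}},
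  &\intr{[t_1,\dots,t_l]}&=\intr{t_1}*\dots*\intr{t_l}.
\end{align*}
It extends additively to sums of terms. It remains to compute the two clauses
involving $\ev$.

\begin{lem}\label{lem:ev}
Let $p$ be an augmentation on $\Gamma\vdash A$, with output $y'$.
\begin{enumerate}
\item[(1)] If $q$ is a pointed augmentation on $\Gamma\vdash A\Rightarrow B$,
  with output $y\multimap z$, then
  \[
    \ev\odot\tup{q,p}=\sum_{\varphi:y'\cong y}q\app_\varphi p,
  \]
  where $q\app_\varphi p$ has the inputs of $q$ and $p$, the output $z$, and
  the link $(\ell_q\cup\ell_p)/\varphi$.
\item[(2)] If $x:A\Rightarrow o$ is in $\Gamma$, then
  $\ev\odot\tup{\id^\bullet\odot\iota_x^*,p}=\square_xp$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $w=y\multimap z$. The only summand of $\ev$ that can contribute is
$\Lambda^{-1}\cc_w$, with weight $1/\#\Sym(w)$. It has the link of $\cc_w$. Its
input consists of the first copy of $w$ and the second copy of $y$, and its
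output is the second copy of $z$. A symmetry from the output of $\tup{q,p}$ to
this input is a pair of $\theta\in\Sym(w)$ and $\psi:y'\cong y$.

By Proposition~\ref{prop:comp} and~\eqref{eq:stage}, we may compute the
composite by splicing along $\theta$ first. By Lemma~\ref{lem:cc}, this only
renames the output events of $q$ through $\theta$. Undoing the renaming shows
that the composite is isomorphic to $q\app_{\theta^{-1}\psi}p$. For each of the
$\#\Sym(w)$ choices of $\theta$, the map $\theta^{-1}\psi$ runs once through
all symmetries $y'\cong y$.

(2) The strategy $\id^\bullet\odot\iota_x^*$ is
$\sum_y\cc_{y\multimap a}/\#\Sym(y)$, with inputs displayed at $x$. By (1),
only the class of $y=y'$ contributes, and it gives $\#\Sym(y)$ summands. The
link of $\cc_{y\multimap a}$ is that of $\cc_y$, together with an edge from the
output root to the input root. So each summand is $\square_xp$, by
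Lemma~\ref{lem:cc}.
\end{proof}

\section{Resource Terms as Nets}\label{sec:nets}

\subsection{Nets and Their Values}

By Lemma~\ref{lem:ev}, application is the only clause of the interpretation
that creates a sum. We postpone all these sums to the end.

\begin{defi}
A \textbf{cut} is a pair $(y,y')$ of configurations on $C^\perp$ and $C$, for
some $C$. A \textbf{net} $N$ on $\Gamma\vdash A$ consists of a configuration on
$\Gamma\vdash A$, a finite unordered family of cuts, and a link on the disjoint
union of all these configurations. A \textbf{matching} $\Phi$ chooses a
symmetry $y'\cong y$ for each cut. Splicing along all of them leaves a wiring
$N/\Phi$ on $\Gamma\vdash A$. The \textbf{value} of $N$ is
\[
  \val(N)=\sum_\Phi N/\Phi.
\]
\end{defi}

Isomorphic nets have the same value. The constructions of
Section~\ref{sec:constr} apply to nets, carrying the cuts along. We add one
more. Let $N$ on $\Gamma\vdash A\Rightarrow B$ have output $y\multimap z$, and
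let $N'$ on $\Gamma\vdash A$ have output $y'$. Then $N\app N'$ is their
disjoint union, with output $z$ and the new cut $(y,y')$. Every term now has a
net, with pointed output:
\begin{align*}
  N(x\,\bar t_1\cdots\bar t_n)&=\square_x\tup{N(\bar t_1),\dots,N(\bar t_n)},
  &N(\lambda x.s)&=\Lambda N(s),\\
  N(s\,\bar t)&=N(s)\app N(\bar t),
  &N([t_1,\dots,t_l])&=N(t_1)*\dots*N(t_l).
\end{align*}
Only lifting creates events, so we identify the positive events of $N(s)$ with
the variable occurrences of $s$. The roots of the input at $x$ are then the
free occurrences of $x$. An unused variable has an empty input, so we may
enlarge contexts silently.

\begin{prop}\label{prop:val}
For every term or bag $s$, we have $\intr{s}=\val(N(s))$.
\end{prop}
\begin{proof}
By induction on $s$. A matching of a disjoint union is a matching of each part,
and splicing ignores how the events outside the cuts are arranged. So $\val$
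commutes with unions, currying and lifting. With Lemma~\ref{lem:ev}(2), this
handles every case but application. For that case, splicing the new cut last
gives
\[
  \val(N\app N')=\sum_{\Phi,\Phi'}\ \sum_{\varphi:y'\cong y}
  (N/\Phi)\app_\varphi(N'/\Phi')
\]
by~\eqref{eq:stage}. For $N=N(s)$ and $N'=N(\bar t)$, the wirings $N/\Phi$ and
$N'/\Phi'$ are augmentations, with sums $\intr{s}$ and $\intr{\bar t}$, by the
induction hypothesis. The right-hand side is thus $\intr{s\,\bar t}$, by
Lemma~\ref{lem:ev}(1).
\end{proof}

\subsection{Invariance under Reduction}

\paragraph{Substitution in nets.}
Let $t$ be a term with the type $A_1\to\dots\to A_n\to o$ of $x$, in which $x$
is not free. Consider a tree of the input of a net $N$ at $x$, and the output
of $N(t)$. They have the respective forms
\[
  y_1\multimap\dots\multimap y_n\multimap a
  \qquad\text{and}\qquad
  z_1\multimap\dots\multimap z_n\multimap b,
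\]
where $a$ is a positive event and $b$ a negative one. Define $N\{t/a\}$ from
the disjoint union of $N$ and $N(t)$ by taking these two trees apart: the pairs
$(z_1,y_1),\dots,(z_n,y_n)$ become new cuts, and we splice along the single
pair $(a,b)$. The other input trees and the old cuts are kept, and the output
is that of $N$.

\begin{lem}\label{lem:subst}
If $a$ is a free occurrence of $x$ in $s$, then $N(s)\{t/a\}\cong N(s\{t/a\})$,
by an isomorphism that is the identity on variable occurrences.
\end{lem}
\begin{proof}
By induction on the term or bag $s$. Suppose first that $a$ is the head of
$s=x\,\bar r_1\cdots\bar r_n$, so that $y_i$ is the output of $N(\bar r_i)$ and
$s\{t/a\}=t\,\bar r_1\cdots\bar r_n$. Both nets consist of $N(t)$ and the
$N(\bar r_i)$, with the new cuts $(z_i,y_i)$ and a single output event. On the
right, that event is $b$, linked to $\ell(b)$. On the left, $b$ is gone and the
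output event is $a^-$, which the path $a^-\to a\to b\to\ell(b)$ links to
$\ell(b)$. Renaming $a^-$ to $b$ is the required isomorphism.

Otherwise, $a$ lies in an immediate subterm or bag $s'$ of $s$. The
construction of $N(s)$ from $N(s')$ adds disjoint material and rearranges the
output of $N(s')$. If $s=\lambda x'.s'$, it also moves the input at $x'$, where
$x'\ne x$ is not free in $t$. It changes neither the tree of $a$ nor any
existing link. Conversely, the operation $\{t/a\}$ changes neither the output
nor the input at $x'$. So the two commute, and the induction hypothesis
applies.
\end{proof}

\begin{thm}\label{thm:sound}
If $S\leadsto S'$, then $\intr{S}=\intr{S'}$.
\end{thm}
\begin{proof}
The clauses of the interpretation are multilinear, so it suffices to treat the
redex $r=(\lambda x.s)\,[t_1,\dots,t_l]$ of~\eqref{eq:beta}. Its net is the
disjoint union of $N(s)$ and the $N(t_i)$, with the output of $N(s)$ and one
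new cut. One side of this cut is the input of $N(s)$ at $x$, with roots
$a_1,\dots,a_k$. The other side consists of the outputs of the $N(t_i)$, with
roots $b_1,\dots,b_l$.

A symmetry for this cut consists of a bijection $\pi$ between the roots and,
for each $i$ and each argument of $x$, a symmetry between the corresponding
configurations under $a_i$ and $b_{\pi(i)}$. These pairs of configurations are
exactly the cuts created by the substitutions in
\[
  N_\pi=N(s)\{t_{\pi(1)}/a_1\}\cdots\{t_{\pi(k)}/a_k\}.
\]
So a matching of $N(r)$ is a bijection $\pi$ together with a matching of
$N_\pi$. The two give the same wiring, since by~\eqref{eq:stage} we may splice
along the pairs $(a_i,b_{\pi(i)})$ first. Using Proposition~\ref{prop:val}, and
Lemma~\ref{lem:subst} $k$ times, we obtain
\[
  \intr{r}=\val(N(r))=\sum_\pi\val(N_\pi)
  =\sum_\pi\intr{s\{t_{\pi(1)}/a_1\}\cdots\{t_{\pi(k)}/a_k\}}.\qedhere
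\]
\end{proof}

\subsection{Normal Forms}

\begin{cor}\label{cor:main}
If a term $s$ of type $A$ in context $\Gamma$ has normal form $\sum_i s_i$,
then $\intr{s}=\sum_i\|s_i\|$.
\end{cor}
\begin{proof}
We have $\intr{s}=\sum_i\intr{s_i}$ by Theorem~\ref{thm:sound}. Since $s_i$ is
formed without (app), its net has no cut and is defined by the
clauses~\eqref{eq:static}. So $\intr{s_i}=\val(N(s_i))=\|s_i\|$.
\end{proof}

\section{Concluding remarks}

The proof says what the coefficients count: the coefficient of a normal term
$t$ in the normal form of $s$ is the number of matchings $\Phi$ such that
$N(s)/\Phi$ represents $\|t\|$. For example, the net of
$(\lambda g.g\,[u,v])\,[\lambda x.f\,[x]\,[x]]$, with $u,v,x:o$, has one cut,
and each side of it is a root with two interchangeable children. Its two
matchings give $f\,[u]\,[v]+f\,[v]\,[u]$.

Resource categories remain of interest as a description of other models of the
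calculus. We have neither used nor reproved the two results of~\cite{BCVA25}
about them, namely that every closed resource category is a sound model, and
that strategies form one.

\end{document}
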